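\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\stage}{\smallskip\noindent$\bullet$\ }

\title{Common-Face Embeddings of Planar Graphs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input to the common-face embedding problem is a planar graph $G$ with families $\CC_1,\ldots,\CC_q$ of vertex sets. The task is to embed $G$ so that, for every $i$, some face touches all the sets of $\CC_i$. Let $I$ be the input size. Chen, He, and Kao showed that the problem is NP-complete, solved it in $O(I\log I)$ time when every set induces a connected subgraph, and asked for linear time and for more general cases. We solve every instance deterministically in $2^{O(k)}I$ time, where $k$ is the number of sets that do not induce a connected subgraph. Thus the connected case takes $O(I)$ time, and so does every case with a bounded number of arbitrary sets. Under the exponential time hypothesis, the factor $2^{O(k)}$ cannot be lowered to $2^{o(k)}$.
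\end{abstract}

\section{Introduction}\label{sec:intro}
A planar graph can be embedded in linear time \cite{HT74}, but it may have exponentially many embeddings, and an application often accepts only some of them. A basic question is which constraints can be imposed at no asymptotic cost. A prescribed embedding of a subgraph is one such constraint \cite{ABF15}.

This paper concerns constraints on faces. Let $G$ be a planar graph, and let $\MM$ be a sequence $\CC_1,\ldots,\CC_q$ of families of vertex sets. A face \emph{meets} a set if a vertex of the set lies on its boundary, and it \emph{satisfies} a family if it meets every set of the family.

\begin{problem}[the common-face embedding (CFE) problem]\
\begin{itemize}
\item {\bf Input}: $G$ and $\MM$ as above.
\item {\bf Output}: An embedding of $G$ in which every $\CC_i$ is satisfied by some face, or ``no'' if there is none.
\end{itemize}
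\end{problem}

Let $I$ be the number of vertices and edges of $G$ plus the sum of the sizes of all the sets. Call a set \emph{connected} if it induces a connected subgraph, and let $k$ be the number of sets in $\MM$ that are not connected. We solve the CFE problem in $2^{O(k)}I$ time. For $k=0$ this is the optimal bound $O(I)$. Nothing is assumed about the sizes of the $k$ exceptional sets or their numbers of components. The order of the exponent is optimal under the exponential time hypothesis (ETH).

Chen, He, and Kao \cite{CHK03} introduced the problem, motivated by map reconstruction and VLSI layout. They proved it NP-complete and gave an $O(I\log I)$-time algorithm for $k=0$. They left open whether linear time is possible and whether more general cases have similar bounds. We know of no later improvement. For $k>0$, running their algorithm on every choice of one component per set takes $O(I^{k+1}\log I)$ time. The related problem of covering given vertices by $d$ faces can be solved in $2^{O(d)}n$ time \cite{BM88} and has a polynomial kernel \cite{HPS26}. There the number of faces is the parameter, whereas our $q$ is unrestricted.

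Several of our ingredients are known. From \cite{CHK03} we take the plan of passing from components to blocks to an SPQR tree, the merging of families along the biconnected components of an auxiliary graph, and the local tests at S-nodes and P-nodes. Their logarithmic factors come from a recursion on triconnected graphs and from searching in the decomposition trees. We replace the recursion by inclusion--exclusion, using orientations of small out-degree \cite{CE91} and the joining of out-neighbors \cite{KK06}. We replace the searching by static computations on one compressed subtree per family. For $k>0$ we use dynamic programming over the decompositions, as in \cite{BM88}, together with representative families \cite{Mon85,FLPS16} and planar separators with vertex costs \cite{Dji00,ADGM06}. The device of guessing a separator of the unknown solution appears, for example, in \cite{MP15}.

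Section~\ref{sec:basic} gives the lower bound and states the main theorem (Theorem~\ref{thm:main}). Section~\ref{sec:one} analyzes a single family. Sections~\ref{sec:split} and \ref{sec:block} solve the case $k=0$, and Sections~\ref{sec:label} and \ref{sec:lblock} solve the general case. Section~\ref{sec:open} lists open problems.

\section{Basics and the main results}\label{sec:basic}

\subsection{Basic definitions}
We write $|G|$ for the number of vertices and edges of $G$, and $|\CC|$ for $\sum_{U\in\CC}|U|$. Sets and families are nonempty. We assume that $G$ is simple and has no isolated vertex, since deleting loops and parallel copies of edges, and attaching a pendant edge to each isolated vertex, does not change the answer. A \emph{block} is a maximal connected subgraph with no cut vertex; it may be a single edge. Our algorithms run on a RAM with $\Theta(\log I)$-bit words. Lists of small integers are sorted together by radix sort.

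Embeddings are on the oriented sphere. A \emph{realization} of $(G,\MM)$ is an embedding together with a satisfying face $F(\CC)$ for each family $\CC$. For a face $F$ and a subgraph $H$, let $F|H$ be the face of $H$ that contains $F$. We say that $F$ \emph{borders} $H$ if an edge of $H$ lies on the boundary of $F$.

Let $F'$ and $F''$ be faces of embedded graphs $G'$ and $G''$. Suppose that the graphs are disjoint, or that they are connected and share exactly one vertex, which lies on both faces. We can then draw each graph inside the given face of the other. The faces $F'$ and $F''$ become one face, bounded by the union of their boundaries, and all other faces are unchanged. We call this \emph{fusing} $F'$ and $F''$.

We divide a graph into \emph{pieces} in two ways: into its components or, if it is connected, into its blocks. Every embedding arises from embeddings of the pieces by fusions, and the following facts are standard.

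\begin{fact}\label{fact:N}\
\begin{enumerate}
\item The bipartite graph $N$ that joins each face to the pieces it borders is a tree.
\item If $F$ borders a piece $P$, then the boundary of $F$ contains that of $F|P$.
\item Every face of a connected graph has a connected boundary.
\end{enumerate}
\end{fact}

\subsection{A lower bound}
\begin{theorem}
Unless ETH fails, the CFE problem cannot be solved in $2^{o(k)}I^{O(1)}$ time.
\end{theorem}
\begin{proof}
The reduction in \cite[Theorem 2.1]{CHK03} turns a 3-CNF formula with $m$ clauses into an equivalent instance of size $O(m)$ with $2m$ sets. So $k\le 2m$. Under ETH, satisfiability of such formulas cannot be decided in $2^{o(m)}$ time \cite{IPZ01}.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm:main}
The CFE problem can be solved deterministically in $2^{O(k)}I$ time. In particular, it takes $O(I)$ time if every set is connected.
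\end{theorem}
\begin{proof}
We first treat two special cases:
\begin{itemize}
\item {\it Case M1}: every set is connected.
\item {\it Case M2}: every set is connected, and $G$ is a single block.
\end{itemize}
Theorem~\ref{thm:M1} reduces Case M1 to Case M2, and Theorem~\ref{thm:M2} solves Case M2 in $O(I)$ time. Theorem~\ref{thm:tolabel} reduces the general problem to Case M1 and a labeled version of it. Theorem~\ref{thm:toblock} reduces the labeled version to blocks, where Theorem~\ref{thm:lblock} solves it.
\end{proof}

\section{Locating the faces that satisfy one family}\label{sec:one}

\subsection{Decomposition trees and cells}
The \emph{block tree} of a connected graph has a node for each block and each cut vertex, and joins a block to the cut vertices in it. Let $V(\mu)$ be the vertex set of a node $\mu$. For a face $F$, let $T_F$ consist of the blocks that $F$ borders and the cut vertices on $F$. It is a subtree by Fact~\ref{fact:N}(3).

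A block $B$ other than an edge has an \emph{SPQR tree}, computable in linear time \cite{DT96,GM01}. We omit Q-nodes. Each node $\mu$ has a \emph{skeleton} on a set $V(\mu)\subseteq V(B)$. It is a cycle (S-node), at least three parallel edges (P-node), or a simple triconnected planar graph with at least four vertices (R-node). The skeletons have total size $O(|B|)$. Every edge of $B$ is a \emph{real} edge of one skeleton. The other skeleton edges are \emph{virtual}. Each tree edge $\mu\nu$ pairs a virtual edge of $\mu$ with one of $\nu$, and both join the two vertices of $V(\mu)\cap V(\nu)$. The embeddings of $B$ correspond to the independent choices of an embedding for each skeleton. An R-skeleton has two embeddings, which are mirror images, and two of its faces share at most one edge.

We subdivide each tree edge that has no S-node end by a new S-node whose skeleton is a 2-cycle. Every tree edge $t$ now has exactly one S-node end. Direct each S-skeleton as a cycle, and direct paired virtual edges oppositely. Call the left and right of a directed edge its \emph{sides} $0$ and $1$, and number the two faces of each S-skeleton accordingly. The faces of $B$ are obtained by joining, for all $t$ and $s\in\{0,1\}$, the two skeleton faces on side $s$ of the virtual edges of $t$.

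So a face $F$ of $B$ consists of one skeleton face $F_\mu$ for each node $\mu$ of a subtree $T_F$. For $\mu\in T_F$, a tree edge at $\mu$ is in $T_F$ exactly when its virtual edge is on $F_\mu$, and the vertices of $V(\mu)$ on $F$ are those of $F_\mu$.

In both trees the sets $V(\mu)$ form a tree decomposition. Hence for a connected set $U$, the nodes $\mu$ with $V(\mu)\cap U\neq\emptyset$ form a subtree $T_U$. Recall the Helly property: pairwise intersecting subtrees of a tree have a common node. Note also that if a connected set $U$ intersects a block $B$, then $U\cap V(B)$ is connected.

\begin{lemma}\label{lem:local}
In either tree, suppose that a face $F$ meets a connected set $U$. Then $T_F\cap T_U\neq\emptyset$, and $F$ meets $U\cap V(\mu)$ for every $\mu\in T_F\cap T_U$.
\end{lemma}
\begin{proof}
Let $v\in U$ lie on $F$. Then $v\in V(\nu)$ for some $\nu\in T_F$. Let $\mu\ne\nu$ be in $T_F\cap T_U$, and let $\mu'$ be its neighbor toward $\nu$. The set $V(\mu)\cap V(\mu')$ lies on $F$ because $\mu\mu'$ is an edge of $T_F$. Every path from $V(\mu)$ to $v$ intersects this set, and therefore $U$ does.
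\end{proof}

A \emph{cell} of $G$ is a block that is a single edge, or an S-node, a P-node, or a face of an R-skeleton of some other block. Each cell has an evident vertex set. A face $F$ \emph{visits} a cell of a block $B$ if $F$ borders $B$ and, unless $B$ is an edge, $F|B$ uses that node or skeleton face. In every embedding every cell is visited. By Fact~\ref{fact:N}(2), a vertex lies on $F$ if and only if it lies in a cell that $F$ visits.

A cell is \emph{good} for a family if it intersects every set of the family. A family with a good cell is \emph{loose}. Thus every embedding has a face satisfying a given loose family.

\begin{lemma}\label{lem:loose}
Let $G$ be connected, and let $\CC$ be a loose family of connected sets. A face satisfies $\CC$ if and only if it visits a good cell.
\end{lemma}
\begin{proof}
Sufficiency is clear. Let $F$ satisfy $\CC$, and let $B_0$ be a block with a good cell. In the block tree, all $T_U$ with $U\in\CC$ contain $B_0$ and intersect $T_F$. So they share a node of $T_F$. We may take this node to be a block $B$, since a cut vertex on $F$ lies in a block that $F$ borders. By Lemma~\ref{lem:local}, $F|B$ meets every $U\cap V(B)$.

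If $B$ is an edge, it is a good cell. Otherwise, the subtrees of the sets $U\cap V(B)$ in the SPQR tree of $B$ have a common node, because either $B=B_0$ or all the sets contain the cut vertex of $B$ toward $B_0$. By the Helly property they share a node $\mu$ of $T_{F|B}$. By Lemma~\ref{lem:local}, $(F|B)_\mu$ meets them all, so its cell is good.
\end{proof}

\subsection{A counting algorithm}
\begin{lemma}\label{lem:count}
In $O(|G|)$ time we can build nonempty lists of cells, of total length $O(|G|)$, and a data structure that supports the following.
\begin{enumerate}
\item Test in $O(1)$ time whether a vertex lies in a cell.
\item Given any family $\CC$, find in $O(|\CC|)$ time some of the lists whose union is the set of good cells for $\CC$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bipartite incidence graph of vertices and cells is planar. Indeed, a skeleton stays planar when a star is added for each of its cells, and planar graphs stay planar when glued along a vertex or an edge. By repeatedly deleting a node of degree at most three, orient the incidence graph so that all out-neighborhoods $\out(\cdot)$ have size at most three.

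Statement 1. A vertex $v$ is in a cell $Z$ exactly when $v\in\out(Z)$ or $Z\in\out(v)$.

Statement 2. Call a nonempty subset of some $\out(Z)$ a \emph{fragment}. Join two vertices if they form a fragment. The resulting graph is planar, since it arises by replacing nodes of degree at most three with cliques on their neighbors. Order its vertices so that each has at most five later neighbors. Identify equal fragments by sorting, give each fragment pointers to its nonempty subsets, and store it at its first vertex. A vertex stores at most $1+5+10$ fragments. So the fragments contained in a set $U$ can be enumerated in $O(|U|)$ time after marking $U$.

The lists are the singletons $\{Z\}$ and, for each fragment $X$, the list $L_X=\{Z: X\subseteq\out(Z)\}$. A cell is in at most eight lists.

Let $\CC$ have $d$ sets, with union $W$. Enumerating the fragments of each set gives the nonzero numbers $n(X)=|\{U\in\CC:X\subseteq U\}|$. The number of sets that intersect a fragment $X$ is then available in constant time as
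\[
h(X)=\sum_{\emptyset\ne X'\subseteq X}(-1)^{|X'|+1}n(X').
\]
Put $h(\emptyset)=0$. Let $g(Z)$ be the number of sets that intersect $Z$ but not $\out(Z)$. We find its nonzero values by marking each $U$ in turn and scanning $\out(v)$ for $v\in U$, counting each cell at most once per set.

A cell $Z$ is good if and only if $g(Z)+h(\out(Z))=d$. Report $\{Z\}$ for each good $Z$ with $g(Z)>0$, and report $L_X$ for each fragment $X\subseteq W$ with $h(X)=d$. All reported cells are good. A good cell with $g(Z)=0$ is reported through $X=\out(Z)\cap W$. The whole computation, including resetting the counters, takes $O(|\CC|)$ time.
\end{proof}

For a triconnected graph the cells have the same vertex sets as the faces. So Lemma~\ref{lem:count} already solves that case in $O(I)$ time, for arbitrary sets.

\subsection{The core of a family}
Let $T$ be the block tree or the SPQR tree of $G$, rooted arbitrarily, and let all sets be connected.

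\begin{lemma}\label{lem:core}
In $O(I)$ total time we can choose, for every family $\CC$, an \emph{anchor} $a(U)\in T_U$ for each $U\in\CC$ with the following property. The smallest subtree $K(\CC)$ containing the anchors is either a single node or is contained in every subtree that intersects all $T_U$ with $U\in\CC$.
\end{lemma}
\begin{proof}
Call the highest node of $T_U$ the \emph{top} of $U$. A top is \emph{low} if no top of the same family is a proper descendant of it. Let $z$ be the lowest common ancestor of the low tops. If the top of $U$ is in the subtree rooted at $z$, let it be $a(U)$. Otherwise the top is a proper ancestor of $z$, and we let $a(U)$ be the deepest node of $T_U$ on the path from the root to $z$.

It suffices to show that both sides of each edge of $K(\CC)$ contain some $T_U$ entirely. Let $y$ be the lower end of the edge. The subtree rooted at $y$ contains a low top, and hence some $T_U$. If the edge is below $z$, another low top is neither a descendant nor an ancestor of $y$, and its $T_U$ lies on the other side. If the edge is above $z$, a set with the highest anchor has $y\notin T_U$, so its $T_U$ lies on the other side.

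The top of $U$ is the highest of the tops of its vertices. We find the low tops by sorting in preorder, and $z$ by constant-time lowest common ancestor queries \cite{HT84}. Then we traverse $T$ once, keeping for each vertex $v$ a stack of the nodes on the current root path that contain $v$. On reaching $z$, we read each remaining anchor $a(U)$ from the stacks in $O(|U|)$ time.
\end{proof}

We call $K(\CC)$ the \emph{core} of $\CC$. If it has at least two nodes, then by Lemma~\ref{lem:local} it lies in $T_F$ for every satisfying face $F$. Moreover, no leaf of it is then a cut vertex or a P-node: the vertices of such a leaf also lie in its neighbor, so the core without the leaf would still intersect every $T_U$.

The cores may have quadratic total size, so we keep them compressed. The \emph{key nodes} of a core are its anchors and their lowest common ancestors. There are $O(|\CC|)$ of them, obtained from anchors that are consecutive in preorder. They cut the core into $O(|\CC|)$ vertical paths, each stored by its ends. We use two operations, each taking $O(I)$ time for a batch of $O(I)$ requests.
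\begin{enumerate}
\item Find the ancestor of a given node at a given depth. It is read from the stack of a depth-first traversal. This gives the first and last few nodes of each path.
\item Find the union of given vertical paths. Add $1$ at the lower end of each path, add $-1$ at the parent of its upper end, and take subtree sums.
\end{enumerate}

\section{Reducing Case M1 to Case M2 where $G$ is a block}\label{sec:split}
In this section all sets are connected. An instance is \emph{split} if each family $\CC$ comes with a set $\pi(\CC)$ of pieces and is a union of nonempty families $\CC^P$ of subsets of $V(P)$, for $P\in\pi(\CC)$, such that:
\begin{enumerate}
\item The graph joining each $\CC$ to the pieces in $\pi(\CC)$ is a forest, called the \emph{incidence forest}.
\item If the pieces are blocks, then the union of $\pi(\CC)$ is connected, and $\{w\}\in\CC^P$ whenever $P$ shares $w$ with another block of $\pi(\CC)$.
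\end{enumerate}
In a realization of a split instance we require $F(\CC)$ to border every piece in $\pi(\CC)$. The \emph{instance on $P$} consists of $P$ and the families $\CC^P$.

\begin{lemma}\label{lem:split}
Suppose that the pieces are the components, or that $G$ is connected, the pieces are the blocks, and no family is loose. In $O(I)$ time we can partition $\MM$ into classes and build a split instance of size $O(I)$, with one family per class, such that:
\begin{enumerate}
\item In every realization of $(G,\MM)$, all families of a class have the same face.
\item With this identification, the two instances have the same realizations.
\end{enumerate}
\end{lemma}
\begin{proof}
We first give each original family a set $\pi(\CC)$ of pieces that every satisfying face borders, and assign each $U\in\CC$ to a piece of $\pi(\CC)$ that it intersects. For components, take those that contain a set of $\CC$.

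For blocks, take those in the core of $\CC$ in the block tree. Assign $U$ to its anchor or, if that is a cut vertex, to an adjacent block of the core. Only a core with a single node $\mu$ needs comment. As $\CC$ is not loose, no cut vertex lies in all its sets. So $\mu$ is a block and is the only node common to all $T_U$. By the Helly property, $\mu\in T_F$ for every satisfying $F$.

Next we build a simple graph $H$ on the pieces. It is the union of biconnected graphs $H_\CC$ with vertex sets $\pi(\CC)$, over the families with $|\pi(\CC)|\ge2$. Here a cycle on two vertices means one edge, which counts as biconnected. For components, $H_\CC$ is a cycle.

For blocks, start $H_\CC$ with a cycle through the blocks of depth at most three in $K(\CC)$. There are at least two of these, as the leaves of the core are blocks, and at most $O(|\CC|)$. Join each deeper block of the core to its ancestors at distances two and four. Adding a vertex with two neighbors preserves biconnectivity. These two edges depend on the block alone and not on $\CC$. The deeper nodes of all cores form a union of $O(I)$ vertical paths, so $H$ has size $O(I)$ and is built in $O(I)$ time.

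Each $H_\CC$ lies in one biconnected component $Q$ of $H$. The families belonging to $Q$ form a class, whose set of pieces is $V(Q)$. A family with $|\pi(\CC)|=1$ forms a class by itself. On a piece $P$, the new family of a class has the sets $U\cap V(P)$ for the sets $U$ of the class assigned to $P$, and the singletons required in the definition of a split instance.

The vertices and biconnected components of any graph have an acyclic incidence graph. For blocks, the union of $V(Q)$ is connected because $Q$ and the union of each $\pi(\CC)$ are connected. So the new instance is split. Inspecting the parent and grandparent of each block of $V(Q)$ finds the required singletons, and there are $O(\sum_Q|V(Q)|)=O(|G|)$ of them.

Statement 1. Fix a realization. For each edge of $H_\CC$, the face $F(\CC)$ borders both ends. It is the only such face because $N$ is a tree, so each edge of $H$ has a well-defined face. Suppose that two consecutive edges $P'P$ and $PP''$ of a simple cycle of $H$ had different faces. The rest of the cycle would give a walk between these faces in $N-P$, although both are adjacent to $P$. This is impossible in a tree. Any two edges of $Q$ lie on a common cycle, so all edges of $Q$ have the same face.

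Statement 2. The common face of a class borders all its pieces. It meets each $U\cap V(P)$; for blocks this is Lemma~\ref{lem:local}. For blocks it also contains the shared cut vertices, since its boundary is connected. Conversely, each original set contains a new one.
\end{proof}

A realization of a split instance restricts to one on each piece. Conversely, suppose that every piece has a realization. For each family $\CC$ in turn, fuse the faces $F(\CC^P)$ for $P\in\pi(\CC)$. We call this \emph{fusing along $\CC$}. Since the incidence graph is a forest, these pieces lie in distinct parts of what has been assembled so far. For blocks, we take them in an order in which each shares a vertex with an earlier one. That vertex lies on both faces. It is the only vertex common to the two parts, since they are edge-disjoint connected unions of blocks. So all the fusions are possible.

\begin{theorem}\label{thm:M1}
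If Case M2 can be solved in $O(I)$ time, then so can Case M1.
\end{theorem}
\begin{proof}
Split the instance into components. In each component, delete the loose families using Lemma~\ref{lem:count}, and split into blocks. The instances on the blocks have total size $O(I)$. If one has no realization, answer ``no''. Otherwise fuse along all families and fuse the remaining parts arbitrarily, first within each component and then among the components. A fusion at a vertex splices two circular edge lists, and one sort of the vertex--face pairs finds the positions of all splices.
\end{proof}

\section{Solving Case M2 where $G$ is a block}\label{sec:block}
Delete the loose families. If $G$ is an edge, no family remains. Otherwise let $T$ be the SPQR tree and compute the cores. If a family with a one-node core had a satisfying face, the Helly property and Lemma~\ref{lem:local} would give it a good cell. So we answer ``no'' unless all cores have at least two nodes.

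\subsection{Basic ideas}
Let $\mu\in K(\CC)$. A face of its skeleton is \emph{eligible} for $\CC$ if it contains the virtual edges of all core edges at $\mu$ and meets all sets anchored at $\mu$. By Lemmas~\ref{lem:local} and \ref{lem:core},
\begin{equation}\label{eq:elig}
F\text{ satisfies }\CC\iff K(\CC)\subseteq T_F\text{ and $F_\mu$ is eligible for all }\mu\in K(\CC).
\end{equation}
Both faces of an S-skeleton are eligible. The other nodes behave as follows.

{\it Case R.} At most two faces are eligible. If there is none, we answer ``no''. If there is one, $\mu$ is \emph{tight} for $\CC$. If there are two, then $\mu$ is a leaf of the core, since two faces share at most one edge.

{\it Case P.} The node is not a leaf of the core. If it has three or more core edges, we answer ``no''. Otherwise we \emph{link} the virtual edges of its two core edges and call $\mu$ \emph{tight} for $\CC$. There is one eligible face if these edges are consecutive, and none otherwise.

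An embedding is \emph{admissible} if all linked edges are consecutive. The links of all families at a P-node define a simple graph on its skeleton edges. We answer ``no'' unless this graph consists of disjoint paths or is one spanning cycle. Its components are called \emph{chains}. An admissible embedding is then described by a bit for each R-node, which selects a mirror image; a bit for each chain, which selects a direction; and a cyclic order of the chains of each P-node.

For a tree edge $t$, let $x_t$ be the bit of its R-node end, or of the chain that contains its virtual edge at its P-node end. If that end is tight for $\CC$ and $t$ is a core edge, then the eligible face is on side $x_t\oplus\varepsilon(\CC,t)$ of the virtual edge, for a constant $\varepsilon(\CC,t)\in\{0,1\}$. For each S-node $\sigma\in K(\CC)$ we impose the \emph{equations}
\begin{equation}\label{eq:xor}
x_t\oplus\varepsilon(\CC,t)=x_{t'}\oplus\varepsilon(\CC,t')
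\end{equation}
over the core edges $t,t'$ from $\sigma$ to tight nodes. We also fix one S-node $\sigma(\CC)$ in each core.

\begin{lemma}\label{lem:xor}\
\begin{enumerate}
\item An embedding has a satisfying face for every family if and only if it is admissible and its bits solve all equations.
\item Consider such an embedding. If a core edge $t$ joins $\sigma(\CC)$ to a tight node, then the only face satisfying $\CC$ is the one through face $x_t\oplus\varepsilon(\CC,t)$ of $\sigma(\CC)$. Otherwise the satisfying faces are the two faces through $\sigma(\CC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Necessity follows from (\ref{eq:elig}), as both sides of (\ref{eq:xor}) equal the number of the face $F_\sigma$. For sufficiency, fix $\CC$. At each tight node choose the eligible face. At each S-node of the core choose the face given by the common value in (\ref{eq:xor}), or either face if it has no tight neighbor. Each remaining core node is an R-leaf with two eligible faces; choose the one that matches its neighbor. The chosen faces are joined across every core edge. So they belong to one face of $G$, which satisfies $\CC$ by (\ref{eq:elig}).

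Statement 2. Every satisfying face passes through $\sigma(\CC)$, and a tight neighbor fixes its side. If there is no tight neighbor, the construction above allows both sides.
\end{proof}

\subsection{Implementation and analysis}
\begin{theorem}\label{thm:M2}
The chains and a system equivalent to (\ref{eq:xor}) at each S-node can be built in $O(I)$ time. Hence Case M2 can be solved in $O(I)$ time.
\end{theorem}
\begin{proof}
We treat the key nodes of each core directly. At an R-node we test the two faces beside one core edge, using Lemma~\ref{lem:count}(1) for the anchored sets. This takes $O(|\CC|)$ time per family.

A non-key node $\mu$ of a core has no anchored set, and its core neighbors are its parent and one child $y$. So its link or eligible face, and its two constants $\varepsilon$, depend only on $y$. The nodes $y$ that arise in this way form a union of $O(I)$ vertical paths. We compute the union and treat each $y$ once, in constant time. This gives all links, then the chains, and then the constants.

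At an S-node with $j\ge1$ tight core neighbors, $j-1$ equations suffice. We write them down for each S-node that is a key node or a core neighbor of one, and we choose $\sigma(\CC)$ among these nodes. This takes $O(|\CC|)$ time per family. For any other S-node $\sigma$ of the core, the core nodes within distance two of $\sigma$ form a vertical path of five nodes. Its middle three nodes are not key nodes, so the equation depends only on its lowest node. These lowest nodes again form a union of $O(I)$ vertical paths, and we write one equation for each.

Each equation prescribes the sum of two bits. A graph search solves the system or finds a contradiction. Any solution, with any orders of the chains, gives the required embedding by Lemma~\ref{lem:xor}.
\end{proof}

\section{Reducing Theorem~\ref{thm:main} to a labeled problem on blocks}\label{sec:label}

\subsection{The labeled problem}
We now represent each disconnected set by a \emph{label} that must be delivered to a face. Auxiliary objects called \emph{tickets} will keep a part of the graph from being used twice.

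Fix a constant $c$. Let $\Lambda$ be a nonempty set of labels, partitioned into \emph{groups}. An \emph{offer} is a set of labels and tickets with at most $c$ times as many tickets as labels. A \emph{menu} is a set of offers that includes the empty offer.

Suppose that all sets of $\MM$ are connected and that each family and each cell has a menu. A \emph{placement} is a realization together with pairwise disjoint offers put on faces as follows. Each family $\CC$ puts one offer from its menu on $F(\CC)$. Each cell puts any number of offers from its menu on faces that visit it. The union of the offers is the \emph{content} of the placement. A face is \emph{closed} if the labels on it form a union of groups, possibly empty. A \emph{solution} is a placement that uses all labels and has all faces closed.

A subfamily $\cA'\subseteq\cA$ \emph{$r$-represents} $\cA$ if every set of at most $r$ tickets that is disjoint from some member of $\cA$ is disjoint from some member of $\cA'$.

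\begin{problem}[the labeled problem]\
\begin{itemize}
\item {\bf Input}: $G$, $\MM$, $\Lambda$ with its groups, an integer $r\ge0$, and menus of $2^{O(\ell)}$ offers each, where $\ell=|\Lambda|+r$.
\item {\bf Output}: A family of $2^{O(\ell)}$ contents that $r$-represents the contents of the solutions.
\end{itemize}
\end{problem}

A class of instances is \emph{tractable} if for every fixed $c$ it can be solved in $2^{O(\ell)}I$ time. We always assume that a realization exists. This is tested once by the algorithm for Case M1, and all subinstances below inherit it.

\begin{theorem}\label{thm:tolabel}
Theorem~\ref{thm:main} holds if the labeled problem is tractable.
\end{theorem}
\begin{proof}
Orient $G$ with out-degrees at most five. The subgraph induced by a set $U$ is then found in $O(|U|)$ time, so we can identify the $k$ disconnected sets. Assume $k\geq1$.

Remove each disconnected set $U$ from its family and create a label for it. This label alone is an offer of every cell that intersects $U$. If a family loses some sets but not all, create one more label, offered only by the remaining family. Discard empty families. The labels arising from one original family form a group. There are at most $2k$ labels, and $c=r=0$. A solution exists exactly when the CFE instance has a realization.

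To obtain an embedding, note on each offer for $U$ a vertex of $U$ in the offering cell. The algorithm below forms all contents as unions of offers, so it can carry these notes along. Replace each disconnected set by the vertex noted in a solution, and solve the resulting instance of Case M1.
\end{proof}

\subsection{Tables}\label{sec:tables}
The next fact is \cite[Theorem 1]{FLPS16} for a uniform matroid, after padding the sets with private elements and renaming the tickets.

\begin{fact}\label{fact:rep}
Given $2^{O(\ell)}$ sets of at most $p$ tickets each, and $p'$ with $p+p'=O(\ell)$, we can find at most $\binom{p+p'}{p}$ of the sets that $p'$-represent them all, deterministically in $2^{O(\ell)}$ time.
\end{fact}

Each step below defines \emph{tables} by recurrences. Within a step, put
\[
c'=c+3,\qquad \rho(S)=r+c'|\Lambda\setminus S|.
\]
An entry of a table is a set of labels and tickets. It has one of $2^{O(\ell)}$ \emph{states}, and the state determines its label set $S$. Unless stated otherwise, the state is just $S$ and the entry has at most $c'|S|$ tickets. For each state, the algorithm stores only a subfamily that $\rho(S)$-represents the entries. It \emph{prunes} by Fact~\ref{fact:rep} after each operation. So uniting two tables, or forming the disjoint unions of their entries, takes $2^{O(\ell)}$ time.

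Pruning loses nothing, by the following \emph{exchange argument}. Suppose that an entry with label set $S$ avoids a set $Y$ of at most $\rho(S)$ tickets and is a disjoint union of entries of earlier tables. A part with label set $S'$ avoids $Y$ and the tickets of the other parts. These number at most $\rho(S)+c'|S\setminus S'|=\rho(S')$. Hence the part can be exchanged for a stored entry of the same state that also avoids them. Exchanging the parts one by one gives an entry that avoids $Y$ and is made of stored entries.

The same argument applies when earlier tables serve as menus of a subinstance, provided that we solve it with $\rho(S)$ in place of $r$. Representation is also preserved by deleting a fixed set of auxiliary tickets from all entries, and by adding a ticket that occurs in none. We may therefore prove the recurrences for the unpruned tables.

\begin{observation}\label{obs:star}
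Consider the placements with label set $S$ in which all faces except possibly one are closed. Require the exceptional face to be $F(\CC)$ for a given family with menu $\{\emptyset\}$, or to visit one of a given set of cells. Their contents are $\rho(S)$-represented by the output of one instance on the same $(G,\MM)$ with parameter $O(\ell)$, after one label is deleted.
\end{observation}
\begin{proof}
Discard the offers with labels outside $S$. Add a new label $*$, offered by $\CC$ or by the given cells. Keep the groups contained in $S$, and make one more group from $*$ and the rest of $S$.
\end{proof}

\subsection{Eliminating loose families}
\begin{lemma}\label{lem:unloose}
An instance with $G$ connected reduces in $2^{O(\ell)}I$ time to one on $G$ without loose families, with $c+1$ in place of $c$.
\end{lemma}
\begin{proof}
Give each loose family a new ticket, and add it to all nonempty offers of that family. Move these offers to the menus of all its good cells, and delete the family. The ticket allows at most one of the offers to be used. By Lemma~\ref{lem:loose}, it can be put on exactly the faces that satisfy the family, and such a face always exists. So the solutions have the same contents as before, once the new tickets are deleted.

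To move the offers, add them to tables attached to the $O(|\CC|)$ lists found by Lemma~\ref{lem:count}. Afterwards add the table of each list to the menus of its cells.
\end{proof}

\subsection{Combining the pieces}
In a split instance, a \emph{cluster} is the union of the pieces in one tree of the incidence forest. Given a realization, the \emph{span} of a set of pieces is the subgraph of $N$ formed by all edges at those pieces. The pieces of a subtree of the incidence forest have a connected span, because each $F(\CC)$ borders all of $\pi(\CC)$.

\begin{lemma}\label{lem:cluster}
Split instances with one cluster are tractable if instances on single pieces are.
\end{lemma}
\begin{proof}
Root the incidence tree at a piece. For a family $\CC$, let $\TT_\CC$ consist of the disjoint unions of an offer from its menu and one entry of $\TT_P$ for each child $P$. In the instance on a piece $P$, keep the menus of the cells, and give each child family $\CC'$ the menu $\TT_{\CC'}$. If $P$ has a parent $\CC$, give $\CC^P$ the menu $\{\emptyset\}$. Let $\TT_P$ consist of the contents of the placements on $P$ in which all faces other than $F(\CC^P)$ are closed. We compute it by Observation~\ref{obs:star}, with one call per label set. At the root we ask for the solutions.

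We claim that $\TT_P$ consists of the contents of those placements on the whole subtree of $P$ in which all faces other than that of $\CC^P$ are closed. At the root the claim is the same, with no exceptional face. We use induction.

Given an entry, fuse along the child families. Each fused face has the labels that it had in the placement on $P$, less some whole groups that lie on closed faces of the subtrees. So it is closed if it was closed on $P$.

Conversely, take a placement on the subtree of $P$, and let $P'$ be a child of a child $\CC'$ of $P$. The pieces in the subtree of $P'$ and the remaining pieces have edge-disjoint connected spans, both containing $F(\CC')$. As $N$ is a tree, the spans share no other face. Every other face of the first span is therefore closed and gets all its offers from the subtree of $P'$. So the content of that subtree is in $\TT_{P'}$. Moving these contents to the faces $F(\CC')$ adds only whole groups to those faces and gives the required placement on $P$.
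\end{proof}

\begin{lemma}\label{lem:junction}
Split instances are tractable if those with one cluster are.
\end{lemma}
\begin{proof}
Assume that there are several clusters. If the pieces are blocks, a \emph{junction} is a vertex in two or more clusters. If they are components, there is one imaginary junction, regarded as lying in every cluster, every cell, and every face. In both cases the incidences of clusters and junctions form a tree, which we root at a junction. A \emph{branch at $w$} is the union of a child cluster of the junction $w$ and all clusters below it. Give each cluster $P$ a new ticket $\tau_P$, which stands for its branch.

We define a table $\TT_w$ for each junction, from the bottom up, and by increasing size of the nonempty label set $S$. For each child $P$ of $w$, enlarge the menus of the cells of $P$ as follows.
\begin{enumerate}
\item A cell that contains a child junction $u$ of $P$ receives the entries of $\TT_u$.
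\item A cell that contains $w$ receives the entries of $\TT_w$ that avoid $\tau_P$ and whose label sets are proper subsets of $S$.
\end{enumerate}
Take the contents of the placements on $P$ with label set $S$ in which all faces are closed, except possibly one face through $w$. Delete from them the tickets of the branches at the child junctions of $P$, add $\tau_P$, and put the results in $\TT_w$.

By induction on $|S|$, such an entry has at most $2|S|-1$ new tickets, and thus at most $(c+2)|S|$ tickets. When the exchange argument is applied to an entry from item~2 with label set $S'$, it must also avoid $\tau_P$. There is room for this because $S'\ne S$ and $c'=c+3$. By Observation~\ref{obs:star}, we solve $2^{O(\ell)}$ instances on each cluster, which takes $2^{O(\ell)}I$ time in all.

A \emph{$w$-configuration} is a placement on a union of branches at $w$, with a \emph{distinguished} face through $w$, such that all other faces are closed. We prove two claims.

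{\it Claim 1. Every entry of $\TT_w$, without its new tickets, is the content of a $w$-configuration on the branches that these tickets name.}

Take the placement on $P$ that produced the entry. By induction, each table entry used as an offer comes from a configuration. Fuse its distinguished face with the face on which the offer was put. Disjointness of the tickets ensures that no branch occurs twice. Fuse in the unused branches at the child junctions of $P$ arbitrarily, with empty content. As in Lemma~\ref{lem:cluster}, closed faces remain closed.

{\it Claim 2. If a $w$-configuration has nonempty content, then this content together with the tickets of some of its branches is in $\TT_w$.}

We use induction on the number of edges. Let $S$ be the label set and $F$ the distinguished face. Since $w$ is on $F$, the face borders a child cluster $P$ of $w$. The rest of the graph consists of branches at $w$ and at the child junctions of $P$. Each of these branches has a connected span: its clusters do, and walking around a junction inside the branch connects the clusters at that junction.

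Delete the pieces of $P$ from $N$. As $P$ has a connected span, each remaining component contains exactly one face $F'$ that borders $P$. For a junction $u$ of $P$, let $X(F',u)$ be the union of the branches at $u$ in that component, if there are any. A face other than $F'$ that borders $X(F',u)$ borders nothing else. For components this is immediate. For blocks it holds because the boundary of the face is connected and has no edge of $P$. Such a face differs from $F$, so it is closed. It also follows that $F'$ borders $X(F',u)$, and hence $u$ lies on $F'$. Thus the placement restricts to a $u$-configuration on $X(F',u)$.

By induction, each such configuration with nonempty content gives an entry of $\TT_u$. These entries are pairwise disjoint and avoid $\tau_P$. Put each on its face $F'|P$, and keep the offers of $P$ itself. We obtain a placement on $P$ with label set $S$ in which all faces but $F|P$ are closed. If one of the entries is from $\TT_w$ and has label set $S$, then it already proves the claim. Otherwise the recurrence accepts the placement.

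By the two claims, the contents of the solutions are the entries with label set $\Lambda$ at the root, with the new tickets deleted. Indeed, when all labels are used, the distinguished face is closed because all other faces are.
\end{proof}

\begin{theorem}\label{thm:toblock}
The labeled problem is tractable if it is tractable on blocks without loose families.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:split} preserves realizations. It therefore applies to labeled instances if the menu of a class consists of the disjoint unions of one offer from each member. Split into components, and apply Lemmas~\ref{lem:junction} and \ref{lem:cluster} to reach connected graphs. Apply Lemma~\ref{lem:unloose}, split into blocks, and apply the same two lemmas to reach blocks. Then apply Lemma~\ref{lem:unloose} again.

This is a constant number of nested reductions. Each increases $c$ by a constant and $\ell$ by a constant factor, and generates instances of total size $2^{O(\ell)}I$.
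\end{proof}

\section{Solving the labeled problem where $G$ is a block}\label{sec:lblock}
\begin{theorem}\label{thm:lblock}
The labeled problem is tractable on blocks without loose families.
\end{theorem}

The proof occupies this section. If $G$ is an edge, it has one face and one cell, and we form the disjoint unions of at most $\ell$ offers. Otherwise we build the SPQR tree, the chains, and the equations of Section~\ref{sec:block}.

\subsection{Basic ideas}
Root the tree at a node with a real edge. Call that edge the \emph{parent edge} of the root, and give it a direction and a bit as if it were virtual. The parent edge of any other node is its virtual edge toward the root. Gluing the skeletons in the subtree of $\mu$ gives a graph that contains the parent edge of $\mu$. The faces on sides $0$ and $1$ of this edge are \emph{outer}, and the others are \emph{inner}.

A \emph{partial placement at $\mu$} consists of the following.
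\begin{enumerate}
\item Admissible embeddings, with their bits, of the skeletons in the subtree, and the bit $x$ of the parent edge, such that the equations at the S-nodes of the subtree hold.
\item Pairwise disjoint offers from the cells of the subtree and from the families with $\sigma(\CC)$ in the subtree, such that all inner faces are closed. Cells put offers on faces that visit them. Each family puts one offer on a face allowed by Lemma~\ref{lem:xor}(2).
\end{enumerate}
Its state is $(x,S_0,S_1,S_*)$, where $S_0$ and $S_1$ are the label sets of the outer faces and $S_*$ is the set of labels on inner faces. Let $\TT_\mu$ be the table of contents of partial placements. By Lemma~\ref{lem:xor}, the solutions correspond to the entries at the root that use all labels and in which $S_0$ and $S_1$ are unions of groups.

Every table has the empty entry for both values of $x$, since a realization exists and complementing all bits preserves the equations. Also, withdrawing all offers from one outer face, or from all inner faces, leaves a partial placement.

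It suffices to compute the pruned $\TT_\mu$ from the tables of the children in $2^{O(\ell)}n_\mu$ time, where $n_\mu$ is the size of the skeleton plus the number of equations and families at $\mu$.

\subsection{$\mu$ is an S-node}
The equations at $\mu$ join the bits of its tree edges into connected classes. The equations of a class have exactly two solutions. Attach each family with $\sigma(\CC)=\mu$ to the class of the bit that determines its face. A family with two satisfying faces forms a class of its own, whose two solutions are these faces.

For each class and each of its solutions, form the disjoint unions of one entry per child in the class, with the prescribed bit, and one offer per attached family, on the prescribed face. Unite the two resulting tables, recording $x$ if the class contains the bit of the parent edge. Different classes are independent. So we obtain $\TT_\mu$ by forming disjoint unions over the classes and adding up to $\ell$ offers of the cell $\mu$, each on either face. This takes $O(n_\mu+\ell)$ table operations.

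\subsection{$\mu$ is a P-node}
In an embedding, the skeleton edges other than the parent edge form a row from one outer face to the other. For a stretch of this row, use as the state the label sets on the face before it, on the face after it, and on all faces within it. To concatenate two stretches, form disjoint unions of their entries, add offers of the cell $\mu$ to the face between them, and require that face to be closed.

Starting from the tables of the children, $O(n_\mu)$ concatenations give a table for each chain and each value of its bit. A real edge contributes only the empty entry. The chain of the parent edge has bit $x$ and gives two stretches, possibly empty, at the ends of the row. The outer faces may also receive offers of the cell $\mu$, and they need not be closed.

It remains to order the other chains between these two stretches. Call a face between consecutive chains a \emph{gap}. We consider all sequences of at most $2\ell$ distinct other chains. We accept a sequence, with its offers, if it contains all of those chains or leaves a gap without labels. In the latter case the omitted chains can be inserted in that gap with empty content, which does not change the state.

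Conversely, take any partial placement. Keep the chain of the parent edge and each chain that has a label within it or on an adjacent gap. At most $2\ell$ other chains are kept. If any chain is omitted, it leaves a gap without labels. So every entry of $\TT_\mu$ is obtained.

We build the sequences by $2\ell$ concatenations with the union of the tables of the chains. The state also records the length and whether an empty gap has occurred. To keep the chains distinct, add a temporary ticket for each chain to all of its entries. A sequence has at most $2\ell$ such tickets, so the exchange argument remains valid if we prune with $\rho(S)+2\ell$ in place of $\rho(S)$. We delete these tickets at the end.

\subsection{$\mu$ is an R-node}
Trying all ways to distribute the groups among faces would cost $2^{\Theta(\ell\log\ell)}$. We avoid this by a separator theorem in which the cost of a face measures the number of ways to guess it and its labels.

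\begin{fact}[see \cite{Dji00,ADGM06}]\label{fact:sep}
There is a constant $b$ with the following property. The vertices of any planar graph with nonnegative vertex weights and costs can be partitioned into $V_0,V_1,V_2$ so that no edge joins $V_1$ to $V_2$, each of $V_1$ and $V_2$ has at most $2/3$ of the total weight, and $V_0$ has cost at most $b\,(\sum_v\mathrm{cost}(v)^2)^{1/2}$.
\end{fact}

Fix a state $(x,S_0,S_1,S_*)$, where $S_*$ is a union of groups, and let $S=S_0\cup S_1\cup S_*$. The bit $x$ fixes the embedding of the skeleton and the bits of all child edges.

A \emph{region} is a face of the skeleton or, for a child, the set of all its inner faces taken as one object. All regions but the two outer faces are called inner. There are two kinds of \emph{suppliers}. A child supplies three regions, namely its own and the two faces beside its virtual edge; its entries are those of its table with bit $x$. A cell of $\mu$ supplies one face; its entries are the disjoint unions of its offers. Join two regions if they have a common supplier. This graph is planar, being the dual of the skeleton with some edges deleted and with paths of length two added parallel to the others.

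A \emph{selection} takes one entry from each supplier, all pairwise disjoint, so that the outer faces receive exactly $S_0$ and $S_1$, and the inner regions receive unions of groups that partition $S_*$. The entries of $\TT_\mu$ with our state are exactly the unions of selections.

For $0<s\le\ell$, let $\varphi(s)=s\ln(e^2\ell/s)$. Both $\varphi(s)$ and $\varphi(s)^2/s$ are nondecreasing on this range, and $\varphi(s)\ge s$. We proceed in two stages.

\stage Stage R1 computes a list $L(X)$ of inner regions for each nonempty union $X$ of groups in $S_*$. An \emph{option at a region $f$} is a disjoint union, with label set $X$, of entries of distinct suppliers that send all their labels to $f$. Compute the pruned table of options at each inner region. Starting with $L(X)=\emptyset$, perform $3\ell+1$ rounds. In each round, prune the union of the tables of the regions not yet in $L(X)$, and add the regions of the surviving options to $L(X)$. The stage takes $2^{O(\ell)}n_\mu$ time.

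Let $s=|X|$. Since $c's+\rho(X)\le c'\ell$, Fact~\ref{fact:rep} gives $|L(X)|\le(3\ell+1)(e\ell/s)^{c's}$. Also $\binom{\ell}{s}\le e^{\varphi(s)}$ and $3\ell+1\le e^{\varphi(1)}$. Hence
\begin{equation}\label{eq:pairs}
|\{(X,f): |X|=s,\ f\in L(X)\}|\le e^{(c'+2)\varphi(s)}.
\end{equation}
A selection is \emph{listed} if each inner region that receives a nonempty label set $X$ is in $L(X)$.

\begin{lemma}\label{lem:listed}
If some selection avoids a set $Y$ of at most $\rho(S)$ tickets, then some listed selection does.
\end{lemma}
\begin{proof}
Suppose that an inner region $f\notin L(X)$ receives $X\ne\emptyset$. Withdraw all offers from $f$. They form an option at $f$, and each supplier is left with a valid entry. The option avoids the set $Y'$ consisting of $Y$ and the remaining tickets, and $|Y'|\le\rho(X)$.

The region $f$ took part in all rounds. So each round kept an option that avoids $Y'$, and these options are at $3\ell+1$ distinct regions of $L(X)$. At most $\ell$ suppliers still have nonempty entries, and they supply at most $3\ell$ regions. Thus one of the options is at a region all of whose suppliers have empty entries. Adding it gives a selection that avoids $Y$ and has fewer offending regions. We repeat until none is left.
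\end{proof}

\stage Stage R2 gives each supplier a temporary ticket, adds it to the nonempty entries of that supplier, and computes tables $\mathrm{Pack}(p,R)$ recursively. Here $p$ is a partial map from labels to regions, and $R\subseteq S_*$ is a union of groups disjoint from the domain of $p$.
\begin{enumerate}
\item If $R=\emptyset$, the table consists of all disjoint unions of suppliers' entries that use only labels in the domain of $p$ and send each label $a$ to $p(a)$.
\item Otherwise, try all partitions of $R$ into unions of groups $X_1,\ldots,X_j,R_1,R_2$, with $j\geq0$ and each $X_i$ nonempty, such that
\[
|R_1|,|R_2|\le\tfrac23|R|\qquad\text{and}\qquad\sum_i\varphi(|X_i|)\le b\,\varphi(|R|).
\]
For each, try all choices of $f_i\in L(X_i)$. Extend $p$ to $p'$ by sending each $X_i$ to $f_i$. Add to the table all disjoint unions of an entry of $\mathrm{Pack}(p',R_1)$ and an entry of $\mathrm{Pack}(p',R_2)$.
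\end{enumerate}
Let $p_0$ send $S_0$ and $S_1$ to their outer faces. The stage returns the entries of $\mathrm{Pack}(p_0,S_*)$ with label set $S$, without the temporary tickets.

\begin{lemma}\label{lem:pack}\
\begin{enumerate}
\item Every returned entry is the union of a selection.
\item Without pruning, the union of every listed selection is returned.
\item With pruning, Stage R2 takes $2^{O(\ell)}n_\mu$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. The temporary tickets allow at most one nonempty entry per supplier. The labels of $S_0$ and $S_1$ go to their outer faces. In the derivation of an entry, each group in $S_*$ is assigned to an inner region in exactly one call. Its labels can be used only below that call, and only at that region. As all of $S$ is used, every inner region receives a union of groups.

Statement 2. Fix a listed selection, and let $X_f$ be the label set that it sends to an inner region $f$. Suppose that $p$ agrees with the selection and that $R$ is a union of sets $X_f$. We show by induction on $|R|$ that $\mathrm{Pack}(p,R)$ contains the union of any collection of entries of the selection whose labels all lie in $R$ or in the domain of $p$. This is clear if $R=\emptyset$.

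Otherwise let $s=|R|$. Apply Fact~\ref{fact:sep} to the regions with $\emptyset\ne X_f\subseteq R$, with weights $|X_f|$ and costs $\varphi(|X_f|)$. Since $\varphi(s)^2/s$ is nondecreasing,
\[
\sum_f\varphi(|X_f|)^2\le\sum_f|X_f|\,\frac{\varphi(s)^2}{s}=\varphi(s)^2 .
\]
So $V_0$ has cost at most $b\varphi(s)$. The algorithm therefore tries the pairs $(X_f,f)$ for $f\in V_0$, with $R_1$ and $R_2$ equal to the label sets of $V_1$ and $V_2$. No supplier has regions in both $V_1$ and $V_2$. Thus the given entries divide into a collection that avoids $R_2$ and one that avoids $R_1$, and induction applies to each.

Statement 3. Consider a call with $|R|=s$. There are at most $2^s$ sequences $|X_1|,\ldots,|X_j|$. For each, (\ref{eq:pairs}) allows at most $e^{(c'+2)b\varphi(s)}$ choices of the pairs $(X_i,f_i)$, and there are at most $2^s$ choices of $R_1$. So the call makes $2^{O(\varphi(s))}$ recursive calls. At depth $i$ we have $s\le(2/3)^i\ell$, and
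\[
\sum_{i\ge0}\varphi\bigl((2/3)^i\ell\bigr)=\ell\sum_{i\ge0}(2/3)^i\bigl(2+i\ln\tfrac32\bigr)=O(\ell).
\]
Hence there are $2^{O(\ell)}$ calls in all. A call with $R=\emptyset$ performs one table operation per supplier. Any other call takes $2^{O(\ell)}$ time apart from its recursive calls.
\end{proof}

By Lemmas~\ref{lem:listed} and \ref{lem:pack} and the exchange argument, the returned entries $\rho(S)$-represent the entries of $\TT_\mu$ with the fixed state. We repeat both stages for all $2^{O(\ell)}$ states.

Thus every node is processed in $2^{O(\ell)}n_\mu$ time. By Theorem~\ref{thm:M2}, $\sum_\mu n_\mu=O(I)$. This proves Theorem~\ref{thm:lblock}, and with it Theorem~\ref{thm:main}.

\section{Directions for further research}\label{sec:open}
The bound $2^{O(k)}I$ has optimal dependence on $I$ and, under ETH, an exponent of optimal order. The constant in the exponent is large, and it would be worthwhile to determine the best base. The algorithm for $k=0$ needs only Sections~\ref{sec:one} through \ref{sec:block}, but it still builds SPQR trees. We do not know whether a direct extension of a planarity test can replace them. Another question is the complexity of the CFE problem with connected sets on a fixed surface of positive genus.

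\end{document}
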